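# Smart Meter Privacy with Renewable Energy: Sharp Asymptotics in the Battery Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A household can hide part of its consumption from a smart meter by drawing on stored renewable energy. Giaconi, Gündüz and Poor showed that, with an infinite battery, the minimum information leakage rate is the privacy-power function $R$ at the mean renewable rate $\mu$, whether or not the utility provider observes the generation. We determine the additional leakage caused by a large finite capacity $B$. Up to the rate $\mu_0$ at which $R$ reaches its minimum, it has the exact order of $R(\mu+1/B)+R(\mu-1/B)-2R(\mu)$. When the peak power constraint is inactive, we find its asymptotic equivalent for every $\mu$. The orders are $B^{-2}$, $B^{-1}$ and $Be^{-\theta B}$ below, at and above $\mu_0$. The first constant is the value of a Brownian entropy minimization problem, and the other two are explicit. Observing the generation does not affect the leading term in the last two regimes, but can multiply it by an arbitrarily large factor in the first.

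## I. Introduction

Smart meter (SM) readings tell a utility provider (UP) a great deal about a household. An energy management unit (EMU) can limit this disclosure by serving part of the demand from a renewable energy source (RES). Since generation is random, the privacy obtained depends on how much energy can be stored.

### A. Privacy-Aware Energy Management

Under average and peak power constraints, the minimum leakage rate is the single-letter privacy-power function [2]. The main theorem of Giaconi, Gündüz and Poor [1] states that an infinite battery attains this function. They also solve the case without storage and study finite batteries numerically. The survey [3] records the lack of an expression for finite capacity. Related finite-battery models have been formulated as Markov decision processes [4], [5]. Li, Khisti and Mahajan [6] give a single-letter solution for a battery charged from the grid, with no RES. To our knowledge, no rate of convergence in the capacity is known for the model of [1].

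Inverse-square laws, up to logarithmic factors, are familiar in buffer control with additive costs, from the work of Tse [7], Berry and Gallager [8], and Srivastava and Koksal [9]. Our drift arguments follow that tradition. Leakage is not an additive cost, however, because a policy that reacts to the battery level also discloses past demand.

### B. Main Contributions

1. For every peak constraint and every $\mu\le\mu_0$, we find the exact order of the excess leakage (Theorem 2).
2. When the optimal single-letter policy is randomized, we prove that $B^2$ times the excess converges, and we characterize the limit (Theorem 3).
3. We obtain explicit asymptotic equivalents at the corners of $R$ and, for an inactive peak constraint, above $\mu_0$ (Theorems 4 and 5).

If the peak constraint is inactive, as in the numerical examples of [1], Theorems 3–5 cover every renewable rate and both kinds of UP.

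Section II gives the model and Section III the order of the excess leakage. Sections IV–VI treat the three regimes, Section VII the binary scenario, and Section VIII the remaining questions.

### C. Notation

Logarithms are natural and $h$ is the binary entropy function. Positive constants $c,C$ do not depend on $B$ and may change between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\sim b$ for $a/b\to1$. Distributions are row vectors, conditional distributions are stochastic matrices, and $\mathbf e_x$ is a unit row vector.

## II. System Model

The input load $X_t$ is i.i.d. with law $p$. Its support $\mathcal X$ is a finite set of nonnegative integers with minimum $x_0$. The renewable energy $E_t$ is an independent i.i.d. sequence of bounded nonnegative integers, with law $p_E$, mean $\mu>0$ and variance $\sigma_E^2$.

The EMU chooses the output load $Y_t$ causally, possibly at random, and draws $V_t=X_t-Y_t$ from the battery. With integer capacity $B$, level $S_t$ and peak power $\hat P$, the constraints are
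$$
0\le V_t\le\hat P,\qquad V_t\le S_t+E_t,\qquad S_{t+1}=\min\{S_t+E_t-V_t,B\}.\tag{1}
$$
The energy lost by overflow is $O_t=(S_t+E_t-V_t-B)^+$. By [1, Lemma 2], we may take $Y_t\in\mathcal X$. We start with a full battery, which does not affect long-run rates.

Put $U_t=E_t$ if the UP knows the generation, and $U_t=0$ otherwise. The minimum leakage rate is
$$
\mathcal I_U(B)=\inf\ \limsup_{N\to\infty}\frac1N I(X^N;Y^N|U^N).
$$

A *kernel* is a conditional law $k'(y|x)$ supported on $0\le x-y\le\hat P$. Let $I(k')$ and $v(k')$ be its mutual information and mean draw under $p$. The privacy-power function
$$
R(m)=\min\{I(k'):v(k')\le m\}
$$
is convex and nonincreasing. Let $\mu_0$ be its smallest minimizer. We exclude the trivial case $\mu_0=0$.

**Theorem 1** ([1, Theorems 2 and 3]). *For both choices of $U$, $\mathcal I_U(\infty)=R(\mu)$.*

We study $\Delta_U=\mathcal I_U(B)-R(\mu)$, written $\Delta$ for unknown and $\bar\Delta$ for known generation. Independence of $X$ and $E$ gives $\Delta\le\bar\Delta$.

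### A. The Single-Letter Problem

Let $k$ attain $R(\mu)$, and put $q=pk$. Let $-\lambda$ be a subgradient of $R$ at $\mu$. Unless stated otherwise, $\lambda=-R'(\mu+)$, so that $\lambda>0$ exactly when $\mu<\mu_0$. Define
$$
K(x,y)=e^{-\lambda(x-y)}1\{0\le x-y\le\hat P\},\quad Z(x)=\sum_yq(y)K(x,y),\quad \chi(y)=\sum_x\frac{p(x)K(x,y)}{Z(x)}.
$$
The necessary and sufficient conditions for $k$ to minimize $I+\lambda v$ are [11, Ch. 2]
$$
k(y|x)=q(y)K(x,y)/Z(x),\qquad \chi\le1,\qquad \chi=1\text{ on }\operatorname{supp}q.\tag{2}
$$
They give $R(\mu)+\lambda\mu=-\mathbb E\log Z(X)$. The backward channel
$$
W(x|y)=\frac{p(x)K(x,y)}{Z(x)\chi(y)}
$$
is triangular with positive diagonal, hence invertible.

For side information $F$, let
$$
\mathsf D(X^n|Y^n,F)=\mathbb E\,D\big(P_{X^n|Y^n,F}\,\|\,W^n(\cdot|Y^n)\big).
$$
Adding a variable to $F$ does not decrease $\mathsf D$, and increases it by at most the entropy of that variable. Expanding $\log(W/p)$ gives
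$$
I(X^n;Y^n|U^n)-nR(\mu)=\mathsf D(X^n|Y^n,U^n)+\sum_{t\le n}\mathbb E\big[\lambda(\mu-V_t)-\log\chi(Y_t)\big].\tag{3}
$$
Finally, set
$$
\begin{aligned}
\Phi(k')&=I(k')-R(\mu)-\lambda(\mu-v(k')),\\
\rho(\delta)&=R(\mu-\delta)-R(\mu)-\lambda\delta\ \ge0,\\
\Omega(\delta)&=\rho(\delta)+\rho(-\delta)=R(\mu+\delta)+R(\mu-\delta)-2R(\mu).
\end{aligned}
$$
We call $k$ *randomized* if $Y$ is not a function of $X$ under $k$. The peak constraint is *inactive* if $\hat P\ge\max\mathcal X-x_0$.

**Lemma 1.**

*(a) Every kernel satisfies $\Phi(k')\ge c|k'-k|^2$. In particular, $k$ is unique.*

*(b) If $\mu\le\mu_0$, then $\Omega(\delta)\asymp\delta^\alpha$ as $\delta\downarrow0$, for some $\alpha\in[1,2]$. If $k$ is randomized, then $\alpha=2$.*

*(c) If the peak constraint is inactive, then $\mu_0=\mathbb EX-x_0$, $R(\mu_0)=0$, and $k$ is randomized for all $\mu<\mu_0$. Moreover,*
$$
-R'(\mu_0-)=\lambda_0:=\min_{y\in\mathcal X,\ y>x_0}\frac{-\log\Pr\{X\ge y\}}{y-x_0}>0.
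$$

*Proof.* (a) Put $q'=pk'$. By (3) and Pinsker's inequality, $p(x)k'(y|x)$ and $q'(y)W(x|y)$ differ by $O(\sqrt{\Phi(k')})$. Summing over $y$ and inverting $W$ gives the same bound for $q'-q$, and hence for $k'-k$.

(b) Part (a) and convexity give $c\delta^2\le\Omega(\delta)\le C\delta$. Conditions (2), together with $v(k)=m$, are semialgebraic in $(q,e^{-\lambda},m)$. Thus $m\mapsto e^{R'(m+)}$ is semialgebraic. Its one-sided Puiseux expansions show that $\Omega'$, and so $\Omega$, is asymptotic to a constant times a power of $\delta$.

If $k$ is randomized, move mass between two outputs in the support of one row. Along this line $v$ has nonzero slope, while $\Phi$ is smooth with an interior minimum at $k$. Hence $\rho(\delta)=O(\delta^2)$.

(c) The input $x_0$ forces the output $x_0$, so zero leakage requires $Y\equiv x_0$. Also $q(x_0)>0$, so (2) gives $k(x_0|x)>0$ for every $x$. Thus $Y\equiv x_0$ is the only possible deterministic optimizer. For it, $\chi(y)=e^{\lambda(y-x_0)}\Pr\{X\ge y\}$, and (2) holds exactly when $\lambda\le\lambda_0$. ∎

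### B. Two Reductions

All our lower bounds are proved for the following process.

**Lemma 2.** *For each $B$ and $U$ there is a stationary process $(X_t,E_t,Y_t,S_t)_{t\in\mathbb Z}$ obeying (1), in which $(X_t,E_t)\sim p\times p_E$ is independent of $S_t$ and of all earlier variables, and*
$$
I(X^n;Y^n|U^n)\le n\mathcal I_U(B)\quad\text{for all }n.\tag{4}
$$
*Let $\mathcal G_t$ be generated by $(X_i,Y_i)_{i<t}$ and, for known generation, also by $(E_i,S_{i+1})_{i<t}$. Let $k_t$ be the kernel from $X_t$ to $Y_t$ given $(\mathcal G_t,U_t)$. Then $\mathbb EO_t=\mu-\mathbb EV_t$ and*
$$
\mathbb EI(k_t)-R(\mu)=\mathbb E\Phi(k_t)+\lambda\mathbb EO_t\le\Delta_U.\tag{5}
$$

*Proof.* Take policies and horizons tending to infinity whose leakage per slot tends to $\mathcal I_U(B)$. Choose the time origin uniformly and pass to a subsequential limit. Leakage is superadditive over disjoint windows, since the inputs are independent. It is also convex and continuous in the channel. This proves (4).

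For known generation, reveal $S_1$ as well, at a cost of at most $\log(B+1)$. The chain rule then bounds the leakage below by
$$
\sum_{t\le n}\big[H(X_t)-H(X_t|X^{t-1},Y^t,U^t,S_1)\big].
$$
For unknown generation, omit $S_1$. By stationarity and martingale convergence, the summands tend to $\mathbb EI(k_0)$. The identity for $\mathbb EO_t$ is stationary energy balance. ∎

For upper bounds we first ignore the constraint $V_t\le S_t+E_t$, and define $S_{t+1}$ by projecting $S_t+E_t-V_t$ onto $[0,B]$. Projection from below is a *shortfall*.

Applying the *command* $\delta$ means generating $Y_t$ from $X_t$, with fresh randomness, by the kernel attaining $R(\mu-\delta)$. The mean of $E_t-V_t$ is then $\delta$ if $\mu-\delta\le\mu_0$, and is larger otherwise.

**Lemma 3.**

*(a) If shortfalls have expected long-run frequency at most $j\le1/2$, the policy can be made feasible at an additional leakage rate of at most $h(j)+j\log|\mathcal X|$.*

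*(b) If the commands $\delta_t$ are determined by the past, then*
$$
I(X^N;Y^N|U^N)-NR(\mu)\le H(\delta^N)+\sum_{t\le N}\mathbb E[\rho(\delta_t)+\lambda O_t].
$$

*Proof.* (a) Simulate the policy, but output $X_t$ at each shortfall, as in the best-effort rule of [1]. By induction the real level is at least the simulated one. Fano's inequality bounds the entropy of the new output given the simulated output.

(b) Reveal $\delta_t$ just before $Y_t$. In the chain rule, the commands contribute at most $H(\delta^N)$, and $Y_t$ contributes $\mathbb ER(\mu-\delta_t)$. Finally,
$$
\sum\mathbb E\delta_t\le\sum\mathbb E(E_t-V_t)\le\sum\mathbb EO_t.\qquad∎
$$

## III. Large Battery Capacity

**Theorem 2.** *For every peak constraint and every $0<\mu\le\mu_0$,*
$$
\Delta\asymp\bar\Delta\asymp R(\mu+1/B)+R(\mu-1/B)-2R(\mu)\qquad(B\to\infty).
$$

The next two subsections prove the upper and lower bounds.

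### A. Multiscale Energy Management Policy

The policy cancels the battery fluctuations using commands of size $O(B^{-1})$ and entropy rate $O(B^{-2})$. It is a causal analogue of dyadic coding of a Brownian path; see [10] for that coding problem.

Let $M_t$ be the martingale part of $\sum_{i\le t}(E_i-V_i)$, with $M_t=0$ for $t\le0$. Choose $J$ with $2^J\le c_1B<2^{J+1}$, for a small constant $c_1$. For $0\le j\le J$, put
$$
\ell_j=2^{2J-j},\qquad b_j=(j+1)\sqrt{\ell_j}.
$$
Let $M^j$ interpolate linearly the values $M^j(i\ell_j)=M_{(i-1)\ell_j}$, and put $M^{-1}=0$. At each multiple of $\ell_j$, round $M^j-M^{j-1}$ to the nearest multiple of $b_j$. Let $F^j$ interpolate these rounded values, and let $F=\sum_jF^j$. Then $F(t)$ is known before slot $t$, and
$$
|M_t-F(t)|\le C\ell_J+\sum_jb_j\le B/2.
$$
Put $\tilde\delta_t=F(t-1)-F(t)$. Apply the command $\delta_t=\tilde\delta_t1\{|\tilde\delta_t|\le\delta_0\}$, where $\delta_0>0$ is small and fixed.

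Describe $F^0/b_0$ by its increments between nodes, and $F^j/b_j$, $j\ge1$, by its node values. Before rounding, these are convex combinations of increments of $M$ over $O(\ell_j)$ slots, divided by $b_j$. By Azuma's inequality, the resulting integers have entropy and fourth moment at most $Ce^{-cj^2}$. Therefore
$$
\limsup_N\frac{H(\delta^N)}N\le\sum_j\frac{Ce^{-cj^2}}{\ell_j}=O(B^{-2}),\qquad
\|\tilde\delta_t\|_4\le\sum_j\frac{Ce^{-cj^2}b_j}{\ell_j}=O(B^{-1}).
$$
In particular, $\mathbb E|\delta_t-\tilde\delta_t|=O(B^{-4})$.

Suppose $\mu<\mu_0$, and consider the distance from the battery level to $B/2+M_t-F(t)\in[0,B]$. In each slot it grows by at most $|\delta_t-\tilde\delta_t|$. Projection then reduces it by the amount of the shortfall or overflow. Both therefore have mean rate $O(B^{-4})$. Shortfalls are integers, so this also bounds their frequency.

If $\mu=\mu_0$, the drift may exceed the command. This can only reduce shortfalls, and overflow has weight $\lambda=0$. In both cases, Lemmas 1(b) and 3 give $\bar\Delta=O(B^{-\alpha})$.

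### B. Lower Bound

Under $k$, define
$$
\sigma_1^2=\operatorname{Var}\mathbb E[V|X],\qquad\sigma_2^2=\mathbb E\operatorname{Var}(V|X),\qquad\sigma^2=\sigma_1^2+\sigma_2^2+\sigma_E^2.
$$
Here $\sigma_1>0$, since $\mathbb E[V|X=x_0]=0<\mu$. Put $a_U=\sigma^2$ for known generation and $a_U=\sigma_1^2$ otherwise.

In Lemma 2, let $m_t=\mathbb E[S_t|\mathcal G_t]$ and $d_t=\mu-\mathbb E[V_t+O_t|\mathcal G_t]$. Then $\mathbb Ed_t=0$. Since $R$ is convex and nonincreasing, (5) gives
$$
\mathbb E\rho(d_t)\le\Delta_U.\tag{6}
$$

Let $\mathcal H_t=\mathcal G_{t+1}$ for known generation, and $\mathcal H_t=\mathcal G_t\vee\sigma(X_t)$ otherwise. Write
$$
\mathbb E[S_{t+1}|\mathcal H_t]=m_t+d_t+n_t.
$$
The variable $n_t$ is bounded and is centered given $\mathcal G_t$. We have shown that $\Delta_U\to0$. So (5) and Lemma 1(a) give $\mathbb E|k_t-k|\to0$, and hence $\mathbb EO_t\to0$. It follows that $\mathbb E[n_t^2|\mathcal G_t]\to a_U$ in $L^1$.

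For convex $g\in C^3[0,1]$, stationarity and Jensen's inequality give
$$
\mathbb Eg(m_t/B)=\mathbb Eg(m_{t+1}/B)\ge\mathbb Eg\big((m_t+d_t+n_t)/B\big).
$$
Taylor expansion yields
$$
-B\,\mathbb E[g'(m_t/B)d_t]\ge\frac{a_U}2\,\mathbb Eg''(m_t/B)-o(1).\tag{7}
$$
With $g(s)=(s-\frac12)^2$, we get $\mathbb Ed_t^+=\mathbb Ed_t^-\ge(a_U-o(1))/(2B)$. Applying Jensen's inequality to $\rho(d_t)=\rho(d_t^+)+\rho(-d_t^-)$ gives
$$
\Delta_U\ge\Omega\Big(\frac{a_U-o(1)}{2B}\Big)\ge cB^{-\alpha}.
$$
This proves Theorem 2. ∎

**Remark 1.** An active peak constraint can produce a fractional order. Let $X$ be uniform on $\{0,1,2,3\}$, $\hat P=1$ and $\mu=\mu_0=1/2$. Give the pairs $(x,y)=(1,1),(2,1),(3,3)$ small masses $a,b,d$. The mean draw falls by $a-b+d$, and the leakage rises by an amount of order
$$
a^2+\frac{(a-b)^2}{a+b}+(b-d)^2+d.
$$
Subject to $a-b+d\ge\delta$, the minimum has order $\delta^{4/3}$. Thus both gaps have order $B^{-4/3}$.

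## IV. Scarce Renewable Energy

In this section $\mu\le\mu_0$ and $k$ is randomized, so $\sigma_2>0$. There are finitely many deterministic kernels, so this excludes only finitely many $\mu$. For an inactive peak constraint it excludes only $\mu_0$.

### A. The Brownian Privacy Problem

Under $k$, let $\Sigma_\xi,\Sigma_\omega,\Sigma_\eta,\Sigma_\nu$ be the covariances of
$$
\mathbf e_X,\qquad\mathbf e_Y-\mathbf e_Xk,\qquad\mathbf e_Y,\qquad\mathbf e_X-\mathbf e_YW.
$$
The first two vectors are uncorrelated, as are the last two. Let $\iota$ be the column vector $(x)_{x\in\mathcal X}$, and put
$$
L=\mathrm{Id}-Wk,\qquad z=\iota^\top\Sigma_\omega/\sigma_2^2,\quad\text{so that }z\iota=1.
$$
Let $\mathcal Y_0=\{y:q(y)=0,\ \chi(y)=1\}$. These are the unused outputs that can be introduced at no first-order cost. Let $\mathcal C$ be the convex cone generated by $\mathbf e_y-q$, $y\in\mathcal Y_0$. It is $\{0\}$ if $\mathcal Y_0$ is empty.

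A *scheme* consists of continuous processes $\xi,\zeta,\omega^0,\Gamma,A$ on $\mathbb R$, vanishing at $0$, and a continuous process $s$ with values in $[0,1]$. Their increments and $s$ are jointly stationary. Put
$$
\omega=\omega^0+\Gamma,\qquad\eta=\xi k+\omega+AL,\qquad\nu=\xi-\eta W,\qquad f=\zeta+(\eta-\xi)\iota.
$$
Here $\xi$ and $\eta$ represent the centered input and output counts, $\zeta$ the centered generation, and $s$ the battery level. In a scheme, $U=\zeta$ for known generation and $U=0$ otherwise. We require:

- **(S1)** $(\xi,\zeta)$ is a Brownian motion with covariance $\Sigma_\xi\oplus\sigma_E^2$, whose future increments are independent of the past of the whole scheme.
- **(S2)** $\xi,\omega^0,U$ are independent Brownian motions in the filtration generated by the past increments of $(\xi,\omega^0,U,\Gamma,A)$, and $\omega^0$ has covariance $\Sigma_\omega$.
- **(S3)** $\Gamma$ and $A$ are absolutely continuous, $\dot\Gamma\in\operatorname{ran}\Sigma_\omega$, $\dot A\in\mathcal C$, and $\mathbb E\int_0^1(|\dot\Gamma|^2+|\dot A|^2)<\infty$.
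- **(S4)** $f-s$ is constant if $\lambda>0$, and nondecreasing if $\lambda=0$.

Let $D_T(\nu|F)$ be the conditional relative entropy of $\nu$ on $[0,T]$, given the paths $F$ on $[0,T]$, with respect to Wiener measure of covariance $\Sigma_\nu$. We use the same notation for the other processes, with covariance $\Sigma_\eta$ or $\Sigma_\xi\oplus\Sigma_\omega$. These quantities are superadditive in $T$, because the reference measure has independent increments. Define the cost of a scheme and its optimal value by
$$
\mathcal J=\lim_{T\to\infty}\frac{D_T(\nu|\eta,U)}T=\sup_T\frac{D_T(\nu|\eta,U)}T,\qquad\kappa_U=\inf_{\text{schemes}}\mathcal J.
$$
As before, write $\kappa$ for unknown and $\bar\kappa$ for known generation.

**Theorem 3.** *If $\mu\le\mu_0$ and $k$ is randomized, then*
$$
\lim_{B\to\infty}B^2\Delta_U=\kappa_U\in(0,\infty).
$$
*For $\mu<\mu_0$, put $R_2=\liminf_{\delta\to0}2\rho(\delta)/\delta^2>0$, which is $R''(\mu)$ when that derivative exists. Then*
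$$
\frac{\pi^2}2R_2\sigma_1^4\le\kappa\le\frac{\pi^2}2\,\frac{\big(\sigma_1^2+(\sigma_2-\sigma_E)^2\big)^2}{\sigma_2^2},\qquad
\frac{\pi^2}2R_2\sigma^4\le\bar\kappa\le\frac{\pi^2}2\,\frac{\sigma^4}{\sigma_2^2}.\tag{8}
$$

The first assertion follows from Theorem 2 and the next two lemmas, proved in Appendices A and B.

**Lemma 4.** *There is a scheme with $\mathcal J\le\liminf B^2\Delta_U$.*

**Lemma 5.** *Every scheme satisfies $\limsup B^2\Delta_U\le\mathcal J$.*

We use two entropy facts. First, Föllmer's bound [12, Prop. 1] states that an adapted drift adds relative entropy at most half its expected squared Cameron–Martin norm. With $\Sigma_\omega^+$ the pseudoinverse, this gives
$$
D_T(\xi,\omega|U)\le\frac12\mathbb E\int_0^T\dot\Gamma\,\Sigma_\omega^+\dot\Gamma^\top dt.\tag{9}
$$
Second,
$$
D_T(\xi-AW,\omega|A,U)=D_T(\eta-A|A,U)+D_T(\nu|\eta,U).\tag{10}
$$
Indeed, $(\xi-AW,\omega)\mapsto(\eta-A,\nu)$ is an invertible linear map that carries one product Wiener measure to the other. Also, $A$ is determined by the $\mathcal Y_0$-coordinates of $\eta$. So (10) is the chain rule.

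### B. Single-Letter Bounds

For the lower bounds in (8), convexity of $\rho$ gives
$$
B^2\rho(d)\ge Bxd-\frac{x^2}{2R_2}-o(1),
$$
uniformly in $d$ and in bounded $x$. Combine this with (6) and (7), taking
$$
g(s)=-R_2a_U\log\cos\big(\vartheta(s-\tfrac12)\big),\qquad x=-g'(m_t/B),\qquad0<\vartheta<\pi.
$$
Since $\frac{a_U}2g''-\frac{(g')^2}{2R_2}=\frac12R_2a_U^2\vartheta^2$, letting $\vartheta\uparrow\pi$ proves both lower bounds.

For the upper bounds, take $A=0$ and independent $\xi,\omega^0$. For known generation, take $\zeta$ independent of both. For unknown generation, take $\zeta=-(\sigma_E/\sigma_2)\omega^0\iota$, so that the RES supplies the randomness of the policy. The Brownian motion $f^0=\zeta+(\xi k-\xi+\omega^0)\iota$ then has variance $a=\sigma^2$ or $a=\sigma_1^2+(\sigma_2-\sigma_E)^2$, respectively.

Let $s$ be the stationary solution of
$$
ds=\pi a\cot(\pi s)\,dt+df^0.
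$$
This is Brownian motion conditioned to stay in $(0,1)$ [13], and its density is $2\sin^2\pi s$. Taking $\dot\Gamma=\pi a\cot(\pi s)z$ gives a scheme. By (9) and (10), its cost is at most $\pi^2a^2/(2\sigma_2^2)$. ∎

## V. Critical Renewable Energy Rates

**Theorem 4.** *Suppose that $\lambda_-:=-R'(\mu+)<\lambda_+:=-R'(\mu-)$. Then*
$$
\Delta\sim\bar\Delta\sim\frac{(\lambda_+-\lambda_-)\sigma^2}{2B}.
$$
*In particular, for an inactive peak constraint and $\mu=\mu_0$, both gaps are asymptotic to $\lambda_0(\operatorname{Var}X+\sigma_E^2)/(2B)$.*

*Proof. Converse.* By Lemma 1(b), $k$ is a deterministic map $\phi$. For $y\notin\operatorname{supp}q$,
$$
\chi(y)=\sum_{x:\,0\le x-y\le\hat P}\frac{p(x)}{q(\phi(x))}e^{\lambda(y-\phi(x))}
$$
is strictly convex in $\lambda$ and at most $1$ on $[\lambda_-,\lambda_+]$. It is therefore below $1$ at the midpoint. By (2), $\phi(x)$ is the only admissible output for $x$ in $\operatorname{supp}q$.

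Take the process of Lemma 2 for unknown generation. Apply (3) at the midpoint with $n=1$, and use Theorem 2. This gives $\Pr\{Y_t\ne\phi(X_t)\}=O(1/B)$, and hence $\mathbb EO_t=O(1/B)$.

Let $\ell=\lceil B^{3/2}\rceil$. In $L^1$, the increment $S_{\ell+1}-S_1$ is within $O(\ell/B)=o(\sqrt\ell)$ of the i.i.d. sum $\sum_{t\le\ell}(E_t-X_t+\phi(X_t))$. The central limit theorem and Fatou's lemma give
$$
\mathbb E(S_{\ell+1}-S_1)^2\ge(\sigma^2-o(1))\ell.
$$
Put $d=\mathbb E[S_{\ell+1}-S_1|S_1]/\ell$, so $\mathbb Ed=0$. Stationarity of $(S_t-B/2)^2$ gives $B\,\mathbb E|d|\ge\sigma^2-o(1)$. Moreover,
$$
\ell(R(\mu)+\Delta)+\log(B+1)\ge I(X^\ell;Y^\ell|S_1)\ge\ell\,\mathbb ER(\mu-d).
$$
Jensen's inequality, as in Section III-B, yields $\Delta\ge\Omega((\sigma^2-o(1))/(2B))-o(1/B)$. Now use $\Omega(\delta)\sim(\lambda_+-\lambda_-)\delta$.

*Achievability.* Take $\lambda=\lambda_-$, fix a small $\delta>0$, and let $C_0$ bound $|E_t-V_t|$. Divide time into blocks of $w=\lfloor\sqrt B\rfloor$ slots. Throughout a block, apply:

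- the command $\delta$, if the block starts below level $(C_0+1)w$;
- the command $-\delta$, if $\mu<\mu_0$ and it starts above $B-(C_0+1)w$;
- the command $0$ otherwise.

A shortfall requires a loss of at least $w$ during a run of slots with drift $\delta$. By Azuma's inequality its probability is at most $\sum_je^{-c(w+\delta j)^2/j}=O(e^{-cw})$. The same bound applies to the long-run overflow rate when $\lambda>0$.

Let $\varphi_\pm$ be the expected fractions of $N$ slots with command $\pm\delta$. Projection does not increase $(B-S)^2$ or $S^2$. Summing their expected increments gives
$$
(2B\delta-Cw)\varphi_\pm\le\sigma^2+Cw\varphi_\mp+B^2/N.
$$
In the long run, therefore, $\varphi_\pm\le(\sigma^2+o(1))/(2B\delta)$. The commands have entropy rate at most $(h(\varphi_+)+h(\varphi_-))/w=o(1/B)$. Lemma 3 gives $\limsup B\bar\Delta\le\sigma^2\Omega(\delta)/(2\delta)$. Let $\delta\downarrow0$. ∎

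## VI. Abundant Renewable Energy

Let $\mu>\mu_0$, and let $G=V-E$, where $V$ is generated by $k$ independently of $E$. If $G\le0$ almost surely, then $k$ is always feasible and both gaps vanish. Otherwise there is a unique $\theta>0$ with $\mathbb Ee^{\theta G}=1$.

Let $\mathbb P_\theta$ be the law tilted by $e^{\theta G}$. Denote its marginals by $p_\theta,p_{E,\theta}$, and put $m_\theta=\mathbb E_\theta G>0$. For the random walk with steps $G$ started at $0$, let $\tau_0$ be the first positive time at which it is at most $0$. Let $\tau_B$ be the first time it exceeds $B$. Define
$$
r_B=\frac{\Pr\{\tau_B<\tau_0\}}{\mathbb E\tau_0},\qquad\gamma=\frac{D(p_\theta\|p)}{m_\theta}.
$$
The classical change of measure, as in [14], gives $r_B\asymp e^{-\theta B}$, because overshoots are bounded and $\mathbb P_\theta(\tau_0=\infty)>0$.

**Theorem 5.**

*(a) For every peak constraint, $\Delta\le\bar\Delta=e^{-\theta B+O(\log B)}$.*

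*(b) If the peak constraint is inactive, then $\Delta\sim\bar\Delta\sim\gamma Br_B$.*

*Proof of (a).* Use $k$ in every slot. A shortfall at time $t$ requires an interval ending at $t$ whose $G$-sum exceeds $B$. By the exponential martingale inequality, this has probability at most $e^{-\theta B}$. Lemma 3(a) gives $\bar\Delta=O(Be^{-\theta B})$.

Conversely, let $n=\lceil2B/m_\theta\rceil$. Under i.i.d. use of $k$, the trajectories with $\tau_B\le n$ have probability at least $ce^{-\theta B}$. They are impossible for the process of Lemma 2. Fix the past of that process. For large $n$, each such trajectory must then reach a first slot with $|k_t-k|>1/n$. Up to that slot, its probability is at least $(1-C/n)^n\ge c$ times its i.i.d. probability. By (5), Lemma 1(a) and Markov's inequality,
$$
ce^{-\theta B}\le\sum_{t\le n}\Pr\{|k_t-k|>1/n\}\le Cn^3\bar\Delta.
$$

*Proof of (b).* Now $G=X-x_0-E$ and $R(\mu)=0$. Put $\gamma'=D(p_{E,\theta}\|p_E)/m_\theta=\theta-\gamma$, and fix $\varepsilon\in(0,\gamma)$. In a block of $n=B^2$ slots, define three events:

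- $\mathcal A$: some interval has $\sum G_t>B$;
- $\mathcal T$: some interval has $\sum\log(p_\theta/p)(X_t)\ge(\gamma-\varepsilon)B$;
- $\mathcal T'$: some interval has $\sum\log(p_{E,\theta}/p_E)(E_t)\ge(\gamma'-\varepsilon)B$.

Markov's inequality gives $\Pr(\mathcal T)\le n^2e^{-(\gamma-\varepsilon)B}$ and $\Pr(\mathcal T')\le n^2e^{-(\gamma'-\varepsilon)B}$. We claim that
$$
\Pr(\mathcal A)\sim\Pr(\mathcal A\cap\mathcal T\cap\mathcal T')\sim nr_B.\tag{11}
$$

Split the block into successive excursions, each ending when its sum is nonpositive. Their expected number is asymptotic to $n/\mathbb E\tau_0$, and $\mathcal A$ requires one of them to exceed $B$. This gives the upper estimate in (11).

Under $\mathbb P_\theta$, the law of large numbers shows that, with probability tending to one, $\tau_B\le2B/m_\theta$ and both log-likelihood inequalities hold on $[1,\tau_B]$. By change of measure, an excursion exceeds $B$ without these properties with probability $o(e^{-\theta B})$. Now sum over the starting slot $t\le n-2B/m_\theta$ of the first excursion that exceeds $B$. Excluding earlier exceedances reduces the expected number of starts by at most $n\Pr(\mathcal A)=o(n)$. This proves (11).

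*Converse.* For the process of Lemma 2, let $\mathcal F$ be the event that some output in the block differs from $x_0$. Then $\mathcal A\subset\mathcal F$. Since $\chi(y)=\Pr\{X\ge y\}<1$ for $y>x_0$, (3) and the upper bound in the proof of (a) give $\Pr(\mathcal F)=O(nBe^{-\theta B})$. By data processing,
$$
n\Delta\ge I(1_{\mathcal T};1_{\mathcal F})\ge\Pr(\mathcal F\cap\mathcal T)\log\frac{\Pr(\mathcal F\cap\mathcal T)}{e\Pr(\mathcal F)\Pr(\mathcal T)}\ge(\gamma-\varepsilon-o(1))Bnr_B.
$$

*Achievability.* Use the repaired policy of part (a), and let $\mathcal F\supset\mathcal A$ be the event of a shortfall in a given block. Outside $\mathcal A$, a shortfall in its $i$th slot requires an interval longer than $i$ with sum above $B$. This has probability at most $\min\{e^{-\theta B},Ce^{-ci}\}$. Hence $\Pr(\mathcal F\setminus\mathcal A)=O(Be^{-\theta B})=o(nr_B)$.

Listing the shortfall slots and their outputs gives $H(Y^n|1_{\mathcal F})=O(ne^{-\theta B}\log B)$. Since $\mathcal T'$ is determined by $E^n$ and $h(x)\le x\log(e/x)$,
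$$
H(1_{\mathcal F}|E^n)\le\Pr(\mathcal F\cap\mathcal T')\log\frac{e\Pr(\mathcal T')}{\Pr(\mathcal F\cap\mathcal T')}+\Pr(\mathcal F\setminus\mathcal T')\log\frac e{\Pr(\mathcal F\setminus\mathcal T')}.
$$
By (11), this is at most $(\gamma+\varepsilon+o(1))Bnr_B$. The leakage is at most the sum of $H(Y^n|E^n)$ over the blocks. Let $\varepsilon\downarrow0$. ∎

## VII. Binary Scenario

Let $X$ and $E$ be Bernoulli with parameters $q_x,p_e\in(0,1)$, and let $\hat P=1$. Then $\mu_0=q_x$.

**If $p_e<q_x$,** Theorem 3 applies with
$$
R_2=\frac{1-q_x}{p_e(1-q_x+p_e)},\qquad\sigma_1^2=\frac{p_e^2(1-q_x)}{q_x},\qquad\sigma_2^2=p_e\Big(1-\frac{p_e}{q_x}\Big).
$$
Each pair of bounds in (8) matches asymptotically as $p_e\to0$:
$$
\bar\kappa\sim2\pi^2p_e,\qquad\kappa\sim\frac{\pi^2}2\Big(\frac{1-q_x}{q_x}\Big)^2p_e^3.
$$
Thus $\bar\kappa/\kappa$ is unbounded. The equivalence of the two kinds of UP in Theorem 1 fails already in the first correction term.

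**If $p_e=q_x$,** Theorem 4 gives
$$
\mathcal I_U(B)\sim\frac{q_x(1-q_x)\log(1/q_x)}B.
$$

**If $p_e>q_x$,** then $p_\theta$ is Bernoulli$(p_e)$ and $m_\theta=p_e-q_x$. Evaluating $r_B$ by the gambler's ruin formula gives
$$
\mathcal I_U(B)\sim\frac{(p_e-q_x)\,D\big(\mathrm{Ber}(p_e)\|\mathrm{Ber}(q_x)\big)}{p_e(1-q_x)}\;B\left(\frac{q_x(1-p_e)}{p_e(1-q_x)}\right)^{B+1}.
$$

## VIII. Conclusions

For an inactive peak constraint, we have found the leading finite-battery correction to Theorem 1 for every finite-alphabet i.i.d. load and RES, with or without knowledge of the generation at the UP.

We have no closed form for $\kappa_U$, and no exact formula for fixed $B$. An active peak constraint leaves two further questions. At the finitely many rates where $k$ is deterministic and $R$ has no corner, we obtain the order but not the constant. Above $\mu_0$, we obtain the exponent for known generation and only an upper bound for unknown generation.

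## Appendix A: Proof of Lemma 4

Take the processes of Lemma 2 along a sequence on which $B^2\Delta_U$ tends to its lower limit $\kappa_*$. This limit is finite by Theorem 2. Divide time by $B^2$ and amplitudes by $B$. Let $\xi^B,\eta^B,\zeta^B,\beta^B$ be the rescaled, linearly interpolated partial sums of
$$
\mathbf e_{X_t}-p,\qquad\mathbf e_{Y_t}-q,\qquad E_t-\mu,\qquad pk_t-q.
$$
Let $s^B$ be the rescaled level, and let $U^B$ be $\zeta^B$ or $0$ as appropriate.

*Compactness.* By (5) and Lemma 1(a), $\mathbb E|k_t-k|^2=O(B^{-2})$. Thus $\mathbb E|\dot\beta^B|^2$ is bounded. So $\beta^B$ is tight, and its limits are absolutely continuous with finite expected energy on $[0,1]$.

At slot times, $(\xi^B,\eta^B-\beta^B-\xi^Bk,U^B)$ is a martingale in the filtration $(\mathcal G_t)$, with increments $O(1/B)$. Its bracket converges to the block-diagonal one required in (S2). The martingale functional central limit theorem [15, Thm. 7.1.4] gives tightness. Any limit $(\xi,\omega^0,U)$ remains a martingale when the past of $\beta$ is added to the filtration. By Lévy's characterization it is Brownian in that filtration.

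The level $s^B$ is the reflection at $1$ of a tight sequence with continuous limits, so it too is tight. Pass to a joint limit. Stationarity and (S1) are preserved. If $\lambda>0$, (5) shows that the rescaled overflow has mean $O(1/B)$ per unit time. This gives (S4), which is immediate when $\lambda=0$.

If $q(y)=0$, the coordinate $\beta(y)$ is nondecreasing. If $\chi(y)<1$, then (3) and (4) give $\Pr\{Y_t=y\}=O(B^{-2})$, so $\beta(y)=0$. Define
$$
A=\sum_{y\in\mathcal Y_0}\beta(y)(\mathbf e_y-q),\qquad\Gamma=\beta-AL.
$$
Then $\dot A\in\mathcal C$, and $\omega=\omega^0+\Gamma$ is supported on $\operatorname{supp}q$.

*Cost.* Fix $T$ and put $n=\lceil TB^2\rceil$. Form a reference law by keeping $(Y^n,U^n)$ and resampling $X^n$ from $W^n(\cdot|Y^n)$. By (3) and (4), the divergence of the true law from this reference is at most $n\Delta_U$.

Under the reference law, given $(Y^n,U^n)$, the process $\xi^B-\eta^BW$ has independent centered increments. Its accumulated covariance tends in probability to $t\Sigma_\nu$, because $\eta^B$ is tight. It therefore converges to a Brownian motion independent of $(\eta,U)$. Data processing and joint lower semicontinuity of relative entropy give
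$$
D_T(\nu|\eta,U)\le T\kappa_*.
$$

*The range condition.* The null vectors of $\Sigma_\nu$ and $\Sigma_\omega$ are, respectively, the first and second members of pairs $(g',g)$ with $g'(X)=g(Y)$ almost surely under $k$. For such a pair, $Wg'=g$ on $\operatorname{supp}q$ and $kWg'=g'$. Hence $\nu g'=-\omega g$. For $\omega$ supported on $\operatorname{supp}q$, it follows that
$$
\nu\in\operatorname{ran}\Sigma_\nu\iff\omega\in\operatorname{ran}\Sigma_\omega.\tag{12}
$$
Finite cost implies the left-hand condition. This completes (S3). ∎

## Appendix B: Proof of Lemma 5

Fix a scheme of finite cost $\mathcal J$ and a small $\varepsilon>0$.

**Step 1: Making $A$ discrete.** For $t_0>0$, define $A'$ as follows. Its slope on $[it_0,(i+1)t_0)$ is a finite-valued quantization, within $\mathcal C$, of the mean slope of $A$ on the preceding interval. By continuity of translations in $L^2$, we can make the time-averaged value $\varepsilon'$ of $\mathbb E|\dot A'-\dot A|^2$ arbitrarily small.

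Replace $A$ by $A'$ and $\Gamma$ by $\Gamma+((A-A')L\iota)z$. Since $z\iota=1$, this leaves $f$ unchanged. Conditions (S1)–(S4) persist, with stationarity under shifts by $t_0$.

Given $\eta$ on $[-t_0,T]$, the change in $\nu$ on $[0,T]$ is deterministic. By (12), it is a Cameron–Martin shift. A shift of norm $u$ raises a divergence $D$ to at most $(\sqrt D+u/\sqrt2)^2$. This follows from the Cameron–Martin formula, since the entropy inequality bounds the mean of the linear term by $u\sqrt{2D}$. The new cost is therefore at most $(\sqrt{\mathcal J}+C\sqrt{\varepsilon'})^2$, which we make at most $\mathcal J+\varepsilon$.

We drop the primes. Now $A$ has entropy $O(T)$ on $[0,T]$, so (9) gives
$$
D_T(\xi,\omega|A,U)=O(T).\tag{13}
$$
Its slopes are predictable. The linear term in the Cameron–Martin formula thus has mean zero, and
$$
D_T(\xi-AW,\omega|A,U)=D_T(\xi,\omega|A,U)+\frac12\mathbb E\int_0^T\sum_x\frac{(\dot AW)(x)^2}{p(x)}\,dt.\tag{14}
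$$
In particular, all three terms in (10) have finite rates along multiples of $t_0$.

**Step 2: A policy that imitates the scheme.** Fix a large multiple $T$ of $t_0$, and put $m=\lfloor\sqrt B\rfloor$. Let $b\le(1-10\varepsilon)B$ be the largest real number for which $t_0b^2/m$ is an integer. Set
$$
T'=T\lceil\log^3B\rceil,\qquad n=T'b^2.
$$
Split $n$ slots into blocks of length $m$. Let $\xi_j,\zeta_j,\omega_j$ be $b$ times the increments of the scheme on $[(j-1)m/b^2,jm/b^2]$. Let $\omega_0$ be an independent $N(0,m\Sigma_\omega)$ vector.

By Zhai's theorem [16, Thm. 1.1], a sum of $m$ centered i.i.d. vectors in $\mathbb R^d$ of norm at most $a$ can be coupled with a Gaussian of the same covariance at $L^2$ distance at most $5a\sqrt d(1+\log m)$. Fix such couplings for three objects:

- an i.i.d. load block, through $\sum(\mathbf e_{X_t}-p)$;
- an i.i.d. energy block, through $\sum(E_t-\mu)$;
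- a *table* of independent letters $Y_{x,i}\sim k(\cdot|x)$, $i\le m$, through $\sum_x\sum_{i\le mp(x)}(\mathbf e_{Y_{x,i}}-\mathbf e_xk)$.

The corresponding Gaussians have covariances $m\Sigma_\xi$, $m\sigma_E^2$ and $m\Sigma_\omega$. For the table, apply the theorem to each $x$; rounding $mp(x)$ adds an $O(1)$ error.

Using the conditional laws of these couplings, independently generate load block $j$, energy block $j$ and table $j$ from $\xi_j$, $\zeta_j$ and $\omega_j$. At the $i$th occurrence of $x$ in block $j$, let $Y_t^0$ be entry $(x,i)$ of table $j-1$.

Put $u_t=\dot A/b$, evaluated on the current block, and define
$$
k_u(y|x)=\frac{(q+u)(y)W(x|y)}{(p+uW)(x)}.
$$
Obtain $Y_t$ by replacing $Y_t^0$ with each $y\in\mathcal Y_0$ with probability $k_{u_t}(y|X_t)$. Note that $k_u(\cdot|x)$ is proportional to $k(\cdot|x)$ on $\operatorname{supp}q$, and $pk_u=q+uL+O(|u|^2)$.

By (S1), load and energy block $j$ have the correct i.i.d. law. They are independent of the initial level $s(0)$, the current slope of $A$, and all variables from earlier blocks. The EMU can therefore realize this joint law causally: after each block, it samples the auxiliary variables from their conditional law. We call this the *table policy*.

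**Step 3: Accuracy.** Let $\mathbb P$ be the law of $(\xi,\omega,A,U)$ and the variables generated from them. Let $\mathbb Q$ be their law when $(\xi,\omega)$ is replaced by a Brownian motion independent of $(A,U)$. By (13), $D(\mathbb P\|\mathbb Q)=O(T')$.

Under $\mathbb Q$, given $(A,U)$, the pairs $(X_t,Y_t)$ are independent with laws $p(x)k_{u_t}(y|x)$. Consider the three errors in block $j$:
$$
\sum(\mathbf e_{X_t}-p)-\xi_j,\qquad
\sum(\mathbf e_{Y_t^0}-\mathbf e_{X_t}k)-\omega_{j-1},\qquad
\sum(\mathbf e_{Y_t}-\mathbf e_{Y_t^0}-pk_{u_t}+q).
$$
Under this conditional law, each is centered, independent across $j$, and sub-Gaussian with variance parameter $O(m)$. Each also has second moment $O(\sqrt m)$. For the second error, this holds because the number of occurrences of $x$ is independent of the table and has mean distance $O(\sqrt m)$ from $mp(x)$.

By Cauchy–Schwarz, each coordinate $\epsilon_j$ of these errors satisfies $\mathbb E[\epsilon_j^2e^{|a\epsilon_j|}]\le Cm^{3/4}$ for $|a|\le m^{-1/2}$. Hence $\mathbb Ee^{a\epsilon_j}\le\exp(Ca^2m^{3/4})$. Taking $a=\pm m^{1/8}/b$ and applying Doob's inequality gives
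$$
\mathbb Q\Big\{\max_i\Big|\sum_{j\le i}\epsilon_j\Big|>\frac b{\log B}\Big\}\le2\exp\Big(CT'-\frac{m^{1/8}}{\log B}\Big)\le e^{-B^c}.
$$
The same final bound holds for $\max_j|\omega_j|>b/\log B$, which controls the one-block delay. It also holds for the energy errors, directly under their true law.

Now use $\mathbb P(F)\le(D(\mathbb P\|\mathbb Q)+\log2)/\log(1/\mathbb Q(F))$. With probability at least $1-B^{-c}$, simultaneously at all block ends $t$,
$$
\frac1b\sum_{i\le t}\big(\mathbf e_{X_i}-p,\ \mathbf e_{Y_i}-q,\ E_i-\mu\big)=(\xi,\eta,\zeta)(t/b^2)+O(1/\log B).\tag{15}
$$

**Step 4: Information cost.** By the chain rule,
$$
\mathsf D(X^n|Y^n,U^n)\le\mathsf D(X^n|Y^n,U^n,A)=D_1-D_2.
$$
Here $D_1$ is the divergence of $(X^n,Y^n)$ from $\prod_t(q+u_t)(y_t)W(x_t|y_t)$, and $D_2$ is that of $Y^n$ from $\prod_t(q+u_t)$. Both are conditional on $(A,U^n)$.

Since $X_t$ is independent of $u_t$, data processing and (14) give
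$$
D_1\le D_{T'}(\xi,\omega|A,U)+\sum_t\mathbb ED(p\|p+u_tW)=D_{T'}(\xi-AW,\omega|A,U)+o(T').
$$

For $D_2$, use superadditivity over the $T'/T$ windows of $Tb^2$ slots. By (15) and stationarity, the rescaled sums in any sequence of windows converge in law, jointly with $A$, to $(\eta,U,A)$ on $[0,T]$. Under the reference law, the output sums converge to $A$ plus an independent Brownian motion of covariance $\Sigma_\eta$. Lower semicontinuity therefore gives
$$
D_2\ge\frac{T'}T\big(D_T(\eta-A|A,U)-o(1)\big).
$$
Choose $T$ large enough. By (10), for all large $B$,
$$
\mathsf D(X^n|Y^n,U^n)\le(\mathcal J+2\varepsilon)T'.\tag{16}
$$

**Step 5: Respecting the battery.** Put $\ell=\lceil B^2/\log^2B\rceil$. A *reset* from level $S$ to a target $\hat s$ applies the command $(\hat s-S)/\ell$ for $\ell$ slots. Its command entropy and its total $\rho$-cost are $O(\log^2B)$.

Call a reset *calm* if the martingale part of $\sum(E_t-V_t)$ oscillates by at most $\varepsilon B$. By Azuma's inequality, this fails with probability at most $e^{-c\log^2B}$. If $\lambda>0$, a calm reset keeps the level within $\varepsilon B$ of the line from $S$ to $\hat s$, because projection only moves the level towards that line. If $\lambda=0$, the corresponding lower bound on the level holds.

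Operate in periods of $\ell+n$ slots, each with a new copy of the scheme:

1. Draw $s(0)$ and reset to $\hat s=\lfloor5\varepsilon B+bs(0)\rfloor$.
2. Run the table policy until the first block end $\tau$ at which $\sum_{t\le\tau}(E_t-V_t)$ differs from $bf(\tau/b^2)$ by more than $\varepsilon B$. If there is none, put $\tau=n$.
3. Fill any remaining slots with resets to $\hat s$, truncating the last one.

By (15), $\Pr\{\tau<n\}\le B^{-c}$.

Suppose $\lambda>0$. After a calm initial reset, (S4) keeps the level in stage 2 within $2\varepsilon B+O(m)$ of $5\varepsilon B+bs$, evaluated at the last block end. It is thus at least $3\varepsilon B-O(m)$ from both boundaries. Calm resets in stage 3 and in the next stage 1 reduce this margin by at most $2\varepsilon B$. If $\lambda=0$, the same margins hold at the empty boundary, since $f-s$ is nondecreasing and an overflow leaves the battery full.

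Consequently the shortfall frequency, and $\lambda$ times the overflow rate, are smaller than every power of $1/B$.

**Step 6: Total leakage.** Reveal $\hat s$, $\tau$ and the reset commands, and apply the chain rule as in Lemma 3(b). Given $\hat s$, stage 2 is independent of the earlier stages. Its contribution is $I(X^n;\tau,Y^\tau|U^n,\hat s)$.

Loads after $\tau$ are fresh, and $\chi(Y_t)=1$ under the table policy. The calculation giving (3), together with Wald's identity, shows that this contribution equals
$$
\mathsf D(X^\tau|Y^\tau,U^n,\hat s,\tau)+\mathbb E\sum_{t\le\tau}\big[R(\mu)+\lambda(\mu-V_t)\big].
$$
Continue the table policy fictitiously to time $n$. Adding coordinates and conditioning does not decrease the divergence, so the first term is at most
$$
\mathsf D(X^n|Y^n,U^n)+H(\hat s,\tau)\le(\mathcal J+2\varepsilon)T'+O(\log B).
$$

The expected number of resets per period is $1+o(1)$. Their excess cost is therefore $O(\log^2B)=o(T')$. Over all periods, the terms $\lambda(\mu-V_t)$ have expected sum at most $\lambda$ times the expected overflow. Divide by $\ell+n\sim T'b^2$ and apply Lemma 3(a):
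$$
\limsup_{B\to\infty}B^2\Delta_U\le\frac{\mathcal J+2\varepsilon}{(1-10\varepsilon)^2}.
$$
Let $\varepsilon\downarrow0$. ∎
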